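\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ut}{\underline{\tau}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\bf Sharp quenched correlation decay for random splittings of 3D flows including the ABC flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

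\begin{document}
\maketitle

\noindent{\bf Abstract:}\quad Jiang and Zhang proved quenched exponential decay of correlations, at an unspecified rate, for the random splitting of a family of flows on $\T^3$ that contains the ABC flow. They assumed that the three shear profiles are analytic and nondegenerate. We determine when this decay holds and how fast it is. For arbitrary non-constant $C^2$ profiles, it holds if and only if every common zero of the three shears is a nondegenerate zero of their sum. For analytic profiles the rate is then at least a constant times $\log(1+h^2)$, for every mean switching time $h>0$. This order is optimal on the whole range of $h$ for almost every ABC flow. When the condition fails, analytic profiles still mix, and the decay is polynomial. The exponential estimates come from an $L^2$ spectral gap common to all the $n$-point Markov chains.

\tableofcontents

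\section{Introduction}

Random splitting, introduced in \cite{AMM}, replaces the flow of a vector field $X=X_1+X_2+X_3$ by the flows $\varphi^{(i)}_t$ of its summands, run in turn for random times. Let $\ut=(\tau_1,\tau_2,\dots)$ be independent exponential random variables with mean $h$. The \textbf{random splitting} is given by $\Phi^0_{\ut}=I$ and
\[
\Phi^m_{\ut}=\varphi^{(3)}_{\tau_{3m}}\circ\varphi^{(2)}_{\tau_{3m-1}}\circ\varphi^{(1)}_{\tau_{3m-2}}\circ\Phi^{m-1}_{\ut}.
\]
We work on $\T^3=\R^3/(2\pi\Z)^3$ with the shears
\begin{equation}\label{fields}
X_1=(f_1(x_3),f_1'(x_3),0),\quad X_2=(0,f_2(x_1),f_2'(x_1)),\quad X_3=(f_3'(x_2),0,f_3(x_2)),
\end{equation}
whose \textbf{profiles} $f_i$ are non-constant real periodic functions. For small $h$ the splitting is a weak random perturbation of the flow of $X$. For large $h$ it is a product of strong shears. The profiles $A\sin$, $B\sin$, $C\sin$, with $ABC\neq0$, make $X$ the Arnold--Beltrami--Childress (ABC) field.

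Jiang and Zhang \cite[Theorem 2.5]{JZ} assume that each $f_i$ is analytic and that $f_i$ and $f_i'$ have only simple zeros, which is their hypothesis (H1). They show that for fixed $h,q,s>0$ there are $\alpha>0$ and a random variable $\xi$ with $\E\xi^q<\infty$ such that
\begin{equation}\label{decay}
\Big|\int_{\T^3}g_1(x)\,g_2(\Phi^m_{\ut}(x))\,dx\Big|\le\xi e^{-\alpha m}\|g_1\|_{H^s}\|g_2\|_{H^s}
\end{equation}
for all $m$ and all mean-zero $g_1,g_2\in H^s$. Their proof does not say how $\alpha$ depends on $h$.

We find the necessary and sufficient condition for \eqref{decay} among $C^2$ profiles. Under that condition one can take $\alpha=c\min\{h^2,1\}$, and $\alpha=c\log(1+h^2)$ for analytic profiles, with $c$ independent of $h$. All remaining analytic profiles mix polynomially (Theorem \ref{main}). For almost every ABC flow, the best $\alpha$ in \eqref{decay} is comparable to $\log(1+h^2)$ for all $h>0$ (Theorem \ref{sharp}). As applications we bound the top Lyapunov exponent from below and prove mixing of passive scalars uniformly in the diffusivity.

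The proofs estimate the $L^2$ operator norm of the $n$-point transition operators. An energy identity turns a failure of the gap $\min\{h^2,1\}$ into a sequence of vectors that are almost invariant under each shear separately. Such a sequence leads to a common invariant measure on the cosphere bundle, and these measures are easy to classify. For large $h$, a quantitative form of this argument shows that two consecutive shears contract strongly away from finitely many planes. For optimality as $h\to0$, KAM tori give a Lipschitz first integral of $X$, which forces the one-point operator to have spectrum within $O(h^2)$ of $1$.

\textbf{Relation to existing results}. The closest work is \cite{JZ}. Like the study of ABC flows with random phases in \cite{CZNF}, it passes from a positive Lyapunov exponent to geometric ergodicity of the two-point chain, following \cite{DKK,BBP,BCZG}. We use the last step of that method, which deduces quenched decay from two-point decay by Fourier expansion. Cooperman \cite{Co} treated planar sine shears with common fixed points. Uniformity in the diffusivity was obtained for other models in \cite{BBP2,CIS}, and our use of the stochastic representation follows these papers. Quantitative rates at large amplitude are studied for the randomized standard map in \cite{LS}, and by Fourier methods for the Pierrehumbert flow in \cite{BC}.

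DeWitt and Dolgopyat \cite{DD} derive essential spectral gaps for conservative random diffeomorphisms from their action on covectors, using pseudodifferential operators; see also \cite{DDZ}. Section \ref{s3} combines this point of view with the defect measures of G\'erard and Tartar \cite{Ge,Ta}. It also uses Bekka's observation \cite{Be} that a non-amenable representation has a spectral gap after tensoring with any other representation. For stochastic differential equations, Liu, Liu and Zhang \cite{LLZ} deduce a drift-independent lower bound on the Lyapunov exponent from the absence of a common invariant measure on the sphere bundle.

For alternating shears on $\T^2$, Blumenthal and Zhang \cite{BZ} find the large-amplitude asymptotics of the Lyapunov exponent. They also show that a neutral common fixed point gives a polynomial lower bound on correlations, and ask whether polynomial upper bounds can be proved in the presence of neutral sets. Our lower bounds in the degenerate case use the same trapping mechanism. For the shears \eqref{fields} we obtain upper bounds as well, through a weak Poincar\'e inequality in the sense of \cite{RW}.

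That $H^1$ eigenfunctions of a drift obstruct enhanced relaxation is due to \cite{CKRZ}. The vortices of the ABC flow were described in \cite{Do}. Periodic orbits were constructed in \cite{MXYZ,XYZ}, and we borrow the use of reflection symmetries from there.

Section \ref{s2} states the results. Sections \ref{s3} and \ref{s4} prove the spectral gap, first for $C^2$ profiles and then at long switching times for analytic ones. Section \ref{s5} proves the correlation estimates and their applications. Section \ref{s6} proves optimality.

\section{Results and discussions}\label{s2}

Throughout, $f_1,f_2,f_3\in C^2(\mathbb S^1,\R)$ are non-constant and $\T^3$ has total mass one. We use the coordinates $y=(y_1,y_2,y_3)=(x_3,x_1,x_2)$, with standard basis $e_1,e_2,e_3$ and indices taken modulo $3$. Then
\[
X_i(y)=f_i(y_i)\,e_{i+1}+f_i'(y_i)\,e_{i+2},\qquad \varphi^{(i)}_t(y)=y+tX_i(y).
\]
Let $Z$ be the set of common zeros of $X_1,X_2,X_3$. Our condition is
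\[
\text{(N)}\qquad f_1''(y_1)f_2''(y_2)f_3''(y_3)\neq0\quad\text{for every }y\in Z.
\]
On $Z$ this product equals $\det DX(y)$, so (N) implies that $Z$ is finite. If just one profile has no multiple zero, then $Z=\emptyset$ and (N) holds. In particular (H1) implies (N).

Put $\|g\|_{H^s}^2=\sum_k\max\{1,|k|\}^{2s}|\hat g(k)|^2$, and let $L^2_0$ denote the mean-zero functions in $L^2$. For fixed $s>0$ set
\[
M_m=\sup\Big\{\Big|\int g_1\cdot g_2\circ\Phi^m_{\ut}\Big|:\ g_1,g_2\in L^2_0,\ \|g_1\|_{H^s}=\|g_2\|_{H^s}=1\Big\}\le1 .
\]
Finally, let
\[
r(h)=\begin{cases}\log(1+h^2)&\text{if the three profiles are analytic},\\ \min\{h^2,1\}&\text{otherwise}.\end{cases}
\]

\begin{thm}[\textbf{Quenched correlation decay}]\label{main}
Let $q,s>0$.
\begin{itemize}
\item[(a)] If (N) holds, there are $c_1,c_2>0$, depending only on $q$, $s$ and the profiles, such that for every $h>0$
\[
M_m\le\xi\,e^{-c_1r(h)m}\quad\text{for all }m\ge0,\qquad\text{where}\quad \E\xi^q\le c_2(1+h^{-2}).
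\]
\item[(b)] If (N) fails, then for every $h>0$, almost surely, $m^{-1}\log M_m\to0$.
\item[(c)] If (N) fails and the profiles are analytic, there are $\beta_1,\beta_2>0$ such that for every $h>0$, almost surely, $m^{-\beta_1}\le M_m\le m^{-\beta_2}$ for all large $m$.
\end{itemize}
\end{thm}

The best rate in \eqref{decay} is
\[
\alpha_{q,s}(h)=\sup\big\{\alpha\ge0:\ \E\sup\nolimits_m(e^{\alpha m}M_m)^q<\infty\big\}.
\]

\begin{thm}[\textbf{Optimal rate for the ABC flow}]\label{sharp}
For Lebesgue almost every $(A,B,C)\in\R^3$ and all $q,s>0$, there are $c_1,c_2>0$ such that
\[
c_1\log(1+h^2)\le\alpha_{q,s}(h)\le c_2\log(1+h^2)\qquad\text{for all }h>0 .
\]
The lower bound, and the upper bound for $h\ge1$, hold whenever $ABC\ne0$. The upper bound for $h\le1$ holds whenever, in addition, $X$ has a non-constant Lipschitz first integral.
\end{thm}

We do not identify the exceptional null set. For a prescribed triple such as $A=B=C$, the upper bound as $h\to0$ therefore remains conditional on the first integral. We also make no claim of optimality for $\beta_1$ and $\beta_2$.

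\begin{rem}
The logarithmic growth can fail for $C^\infty$ profiles. Suppose that each $f_i$ is a nonzero constant on an interval $J_i$. A small cube centred in the middle half of $J_1\times J_2\times J_3$ is translated rigidly by each shear. For $h\ge1$ its centre lands in the middle half again with probability at least some $p_0>0$. Thus $M_m$ is bounded below with probability at least $p_0^{3m}$, and $\alpha_{q,s}(h)$ stays bounded as $h\to\infty$.
\end{rem}

The transition operator of the $n$-point chain is
\[
P^{(n)}u(y^1,\dots,y^n)=\E\,u\big(\Phi^1_{\ut}(y^1),\dots,\Phi^1_{\ut}(y^n)\big).
\]

\begin{thm}[\textbf{Spectral gap for all multi-point chains}]\label{gap}
Assume (N). There is $c>0$ such that, for all $n\ge1$ and $h>0$, the norm of $P^{(n)}$ on $L^2_0((\T^3)^n)$ is at most $e^{-c\,r(h)}$.
\end{thm}

\begin{cor}[\textbf{Size of the top Lyapunov exponent}]\label{lyap}
Assume (N). There is $c>0$ such that $\lambda_1=\lim_m m^{-1}\log\|D_y\Phi^m_{\ut}\|\ge c\,r(h)$ for all $h>0$ and almost all $(\ut,y)$.
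\end{cor}

As in \cite{JZ}, let $u_{\ut}(t,\cdot)=\tau_jX_j$ for $j-1<t\le j$.

\begin{cor}[\textbf{Exponential mixing, uniformly in the diffusivity}]\label{scalar}
Assume (N) and let $s>0$. There is $c>0$ such that for all $h>0$ and $\kappa\in[0,1]$, the mean-zero solutions of $\partial_t\theta+u_{\ut}\cdot\nabla\theta=\kappa\Delta\theta$ satisfy
\[
\|\theta(t)\|_{H^{-s}}\le\xi_{h,\kappa}\,e^{-c\min\{h^2,1\}t}\|\theta(0)\|_{H^s},\qquad\text{where}\quad\sup_{\kappa}\E\xi_{h,\kappa}<\infty .
\]
\end{cor}

Below, $c$ denotes positive constants that may change from line to line. These, and the constants implied by $\lesssim$, do not depend on $h$ unless we say so.

\section{Spectral gap for the multi-point Markov chains}\label{s3}

\subsection{Operator preliminaries}

We treat all points but one as an auxiliary system. Let $\cK$ be any separable Hilbert space, with any three strongly continuous unitary groups $V_i(t)$. Put $\cH=L^2(\T^3;\cK)$, and let $\Pi_0$ be the projection onto its mean-zero subspace $\cH_0$. Operators on $L^2(\T^3)$ act on $\cH=L^2(\T^3)\otimes\cK$ through the first factor. Let $U_i(t)g=g\circ\varphi^{(i)}_t$, and let $G_i$ be the skew-adjoint generator of $U_i(t)\otimes V_i(t)$. Define
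\[
R_i=\E\,[U_i(\tau_i)\otimes V_i(\tau_i)]=(1-hG_i)^{-1},\qquad \cP=R_1R_2R_3 .
\]
These contractions commute with $\Pi_0$. If $\cK=L^2((\T^3)^{n-1})$ and $V_i=U_i^{\otimes(n-1)}$, then $\cP=P^{(n)}$.

For $u\in\cH$ put $u_3=R_3u$, $u_2=R_2u_3$ and $u_1=R_1u_2=\cP u$. Skew-adjointness gives $\|(1-hG_i)v\|^2=\|v\|^2+h^2\|G_iv\|^2$. Hence
\begin{equation}\label{energy}
\|u\|^2-\|\cP u\|^2=h^2\sum_{i=1}^3\|G_iu_i\|^2,\qquad u_i-u=h\sum_{j=i}^3G_ju_j .
\end{equation}

Let $\Sigma=\T^3\times\mathbb S^2$. A vector field $Y$ lifts to a field $\check Y$ on $\Sigma$, obtained by normalizing $k$ in the system $\dot y=Y(y)$, $\dot k=-DY(y)^{T}k$. The lifted flow of $X_i$ is
\[
\check\varphi^{(i)}_t(y,k)=\Big(y+tX_i(y),\frac{k-t\sigma_ie_i}{|k-t\sigma_ie_i|}\Big),\qquad \sigma_i=\sigma_i(y,k)=k_{i+1}f_i'(y_i)+k_{i+2}f_i''(y_i).
\]
We have $\sigma_i\circ\check\varphi^{(i)}_t=\sigma_i/|k-t\sigma_ie_i|$, and the denominator is at least $|k_i-t\sigma_i|$. Therefore
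\begin{equation}\label{sojourn}
\Leb\{t\in\R:\ |\sigma_i(\check\varphi^{(i)}_t(y,k))|>\eta\}\le2/\eta .
\end{equation}
Since $f_i$ is periodic and non-constant, $f_i'$ and $f_i''$ are linearly independent over $\R$. So are $1,f_i,f_i'$.

For real $a\in C^\infty(\Sigma)$ define $\Op(a)1=0$ and $\Op(a)e^{\ii k\cdot y}=a(y,k/|k|)e^{\ii k\cdot y}$ for $k\ne0$. We use the following standard facts, which hold for some fixed integer $N$.
\begin{itemize}
\item[(P1)] $\|\Op(a)\|\lesssim\|a\|_{C^N}$. The operators $\Op(a)^*-\Op(a)$ and $\Op(a)^2-\Op(a^2)$ map $H^{-1}$ to $L^2$, with norms $\lesssim\|a\|_{C^N}$ and $\lesssim\|a\|_{C^N}^2$ respectively.
\item[(P2)] If $a\ge0$, then $-\operatorname{Re}\ip{\Op(a)u}{u}\lesssim\|a\|_{C^N}\|u\|_{H^{-1/2}}^2\le\|a\|_{C^N}\|u\|\,\|u\|_{H^{-1}}$.
\item[(P3)] For smooth $Y$, the operator $[Y,\Op(a)]-\Op(\check Ya)$ maps $H^{-1}$ to $L^2$ with norm $\lesssim_Y\|a\|_{C^N}$.
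\item[(P4)] For $Y$ of class $C^1$, $\|[Y,\Op(a)]\|\lesssim_a\|Y\|_{C^1}$.
\end{itemize}
The first three are the symbol calculus and the sharp G{\aa}rding inequality; see \cite[\S18.1]{Ho} and \cite[Chapter 4]{RT}. The last follows from the Calder\'on commutator estimate $\|[g,T]\|\lesssim_T\|g\|_{C^1}$ for pseudodifferential operators $T$ of order one \cite{Tay}, applied to $T=\Op(a)\partial_j$. All four extend to $\cH$ with the same constants.

Let $u$ lie in the domain of $G_i$. Differentiating the quadratic form of $\Op(a)$ along the orbit of $u$ under $U_i(t)\otimes V_i(t)$, in which the factor $V_i(t)$ cancels, gives
\begin{equation}\label{comm}
\ip{[X_i,\Op(a)]u}{u}=-\ip{\Op(a)u}{G_iu}-\ip{\Op(a)G_iu}{u}.
\end{equation}

\subsection{The gap for $C^2$ profiles}

We need two dynamical facts.

\begin{lem}\label{nomeasure}
Assume (N). No probability measure $\nu$ on $\Sigma$ satisfies $\int\check X_ia\,d\nu=0$ for all $a\in C^\infty(\Sigma)$ and $i=1,2,3$.
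\end{lem}

\begin{proof}
Suppose that $\nu$ does. The field $\check X_i$ does not differentiate in $y_i$, and $a\circ\check\varphi^{(i)}_t$ is smooth in the other variables. Mollifying in $y_i$ therefore extends the identity to $a\circ\check\varphi^{(i)}_t$. So $\nu$ is invariant under the three lifted flows. By \eqref{sojourn}, every $\sigma_i$ vanishes on its support, and there the lifted flows do not change $k$.

Take $(y,k)$ in the support. Then $\sigma_i(y',k)=0$ for all $i$ and all $y'$ in the orbit of $y$ under the group generated by the three flows. If $y\notin Z$, one of the flows carries some coordinate $y_j$ around the whole circle. Thus $k_{j+1}f_j'+k_{j+2}f_j''\equiv0$, and $k=\pm e_j$. The orbit also contains a point with $f_j(y'_j)\ne0$, from which $\varphi^{(j)}$ carries $y_{j+1}$ around the circle. Hence $k=\pm e_{j+1}$, a contradiction. If $y\in Z$, then $\sigma_i(y,k)=k_{i+2}f_i''(y_i)$, and (N) gives $k=0$, again a contradiction.
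\end{proof}

\begin{lem}\label{ergodic}
Assume (N). An integrable function $g$ that is invariant under the three flows is constant.
\end{lem}

\begin{proof}
There is an open interval $J_i$ on which $f_i\neq0$ and $(f_i'/f_i)'\ne0$. Otherwise $f_i$ would be a multiple of a real exponential on each component of $\{f_i\ne0\}$, which is impossible. For almost every $y_i\in J_i$, the flow $\varphi^{(i)}$ is an irrational linear flow in the other two coordinates. So $g$ depends only on $y_i$ in the slab $\{y_i\in J_i\}$. Comparing on the intersections, we see that $g$ equals a single constant on all three slabs. Every point outside the finite set $Z$ is carried into one of the slabs by one of the flows at a rational time.
\end{proof}

\begin{pro}\label{smallh}
Assume (N). There are $c>0$ and a $C^2$ neighborhood of $(f_1,f_2,f_3)$ such that
\[
\|\cP\|_{\cH_0}\le1-c\min\{h^2,1\}
\]
for all profiles in this neighborhood, all $h>0$ and all $(\cK,V_i)$.
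\end{pro}

\begin{proof}
Suppose not. By \eqref{energy} there are profiles converging in $C^2$ to the given ones, auxiliary systems $(\cK^n,V^n_i)$, unit vectors $u^n\in\cH^n_0$ and vectors $u_i^n$ with
\[
\|u_i^n-u^n\|+\|G_i^nu_i^n\|\to0,\qquad i=1,2,3.
\]
Call any such sequence \emph{almost invariant}.

\emph{Step 1: no almost invariant sequence has $\|u^n\|_{H^{-1}}\to0$.} Suppose that one does. Along a subsequence, $\ip{\Op(a)u^n}{u^n}$ converges for every smooth $a$. By (P1) and (P2), the limit is $\int a\,d\nu$ for a probability measure $\nu$. By \eqref{comm} and (P4), $\ip{[X_i^n,\Op(a)]u^n}{u^n}\to0$. For smooth $Y$, (P3) and (P4) then give
\[
\Big|\int\check Ya\,d\nu\Big|=\lim_n|\ip{[Y-X_i^n,\Op(a)]u^n}{u^n}|\lesssim_a\|Y-X_i\|_{C^1}.
\]
Letting $Y\to X_i$ in $C^1$ contradicts Lemma \ref{nomeasure}.

\emph{Step 2: a finite-dimensional invariant subspace.} By weak-$*$ compactness, along a subsequence there is a trace-class operator $\rho\ge0$ on $L^2(\T^3)$ such that $\ip{Tu^n}{u^n}\to\operatorname{tr}(\rho T)$ for all compact $T$. It annihilates constants. Step 1, with $T=(1-\Delta)^{-1}$, shows that $\rho\ne0$. For each $t$ we have $\|(U_i^n(t)\otimes V^n_i(t))u^n-u^n\|\to0$. Also $U_i^n(t)\to U_i(t)$ strongly, so $U_i^n(t)^*TU_i^n(t)\to U_i(t)^*TU_i(t)$ in norm for compact $T$. Hence $\rho$ commutes with every $U_i(t)$. An eigenspace of $\rho$ with positive eigenvalue is a nonzero finite-dimensional invariant subspace $F\subset L^2_0$.

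\emph{Step 3: no such subspace exists.} If $(g_j)$ is an orthonormal basis of $F$, then $\sum|g_j|^2$ is invariant, hence constant by Lemma \ref{ergodic}. So $F\subset L^\infty$. The algebra $\mathcal A$ generated by $1$, $F$ and $\bar F$ is an increasing union of finite-dimensional invariant subspaces.

If $\dim\mathcal A=\infty$, we obtain invariant subspaces of $L^2_0$ with finite dimensions $d_n\to\infty$ and orthonormal bases $(g^n_j)$. Take $\cK=L^2(\T^3)$ and $V_i=U_i$. The unit vectors $d_n^{-1/2}\sum_jg_j^n\otimes\bar g_j^n$ are invariant. Their squared $H^{-1}$ norms are $d_n^{-1}\sum_j\|g^n_j\|_{H^{-1}}^2$, which tend to zero because $L^2\subset H^{-1}$ is compact. This contradicts Step 1.

Thus $\mathcal A$ is finite-dimensional, and consists of the functions that are constant on the atoms of a finite partition. The flows permute the atoms continuously in $t$, so they fix each atom. Lemma \ref{ergodic} now gives $\mathcal A=\mathbb C$, which contradicts $F\ne0$.
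\end{proof}

\section{Long switching times}\label{s4}

In this section the profiles are analytic and $h\ge1$. Constants depend only on the profiles, and not on $(\cK,V_i)$. In the proofs we may take $h$ large.

There is $\gamma\in(0,1)$ such that
\begin{equation}\label{sublevel}
\Leb\{|g|\le\varepsilon\|g\|_\infty\}\lesssim\varepsilon^\gamma\qquad\text{for }0\ne g\in\operatorname{span}_\R\{1,f_i,f_i',f_i''\}.
\end{equation}
Indeed, analyticity and compactness give $n_0$ such that $\max_{j\le n_0}|g^{(j)}(t)|\gtrsim\|g\|_\infty$ for all such $g$ and all $t$. Van der Corput's sublevel estimate then applies on intervals of a fixed length.

Let $S_i$ be the finite zero set of $f_if_i'f_i''$, and put $d_i(y)=\operatorname{dist}(y_i,S_i)$. For some integer $L$, each of $|f_i|,|f_i'|,|f_i''|$ is $\gtrsim d_i^L$. Let $\delta=h^{-b}$, where $b\in(0,1)$ is fixed in the next lemma. Let $D_i$ be multiplication by the indicator of $\{d_i\le\delta\}$. It commutes with $R_i$.

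\subsection{Two consecutive shears}

The next lemma does not require (N).

\begin{lem}\label{two}
There are $b,c>0$ such that for $i\ne j$,
\[
\|(1-D_i)R_iR_j\Pi_0\|+\|\Pi_0R_jR_i(1-D_i)\|\lesssim h^{-c}.
\]
\end{lem}

\begin{proof}
Let $R_i^\sharp$ stand for either $R_i$ or $R_i^*$, so that $\|G_iR_i^\sharp\|\le1/h$. For unit vectors $w,w'$ put $v=R_i^\sharp(1-D_i)w$ and $v'=R_j^\sharp\Pi_0w'$. We must show that $|\ip{v}{v'}|\lesssim h^{-c}$.

\emph{Step 1: low frequencies.} Suppose that $\Lambda\subset\Z^3\setminus\Z e_i$ has at most $K$ points on each line parallel to $e_i$. Let $\Pi_\Lambda$ be its Fourier projection. We claim that
\begin{equation}\label{low}
\|\Pi_\Lambda R_i^\sharp\|^2\lesssim Kh^{-\gamma}.
\end{equation}
Diagonalize $V_i(t)=e^{\ii t\beta}$ by the spectral theorem, and fix $(k_{i+1},k_{i+2})\ne0$. Then $R_i^\sharp$ is multiplication by $(1\mp\ii h(\beta+k_{i+1}f_i+k_{i+2}f_i'))^{-1}$. By \eqref{sublevel}, the squared $L^2(dy_i)$ norm of this function is $\lesssim h^{-\gamma}$, uniformly in $\beta$ and $k$. Applying Cauchy--Schwarz to each Fourier coefficient in $y_i$ proves \eqref{low}.

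Let $E_i$ project onto the frequencies in $\Z e_i$. It commutes with $G_i$ and $D_i$. With $u=(1-E_i)v$ and $u'=(1-E_j)v'$, we have
\[
\ip{v}{v'}=\ip{u}{u'}+\ip{v}{E_i\Pi_0v'}+\ip{E_j\Pi_0v}{v'} .
\]
The last two terms are $O(h^{-\gamma/2})$, by \eqref{low} with $K=1$. Splitting $u$ at $|k_i|=h^{\gamma/3}$ and $u'$ at $|k_j|=h^{\gamma/3}$, we also get
\begin{equation}\label{almost}
\|u\|_{H^{-1}}+\|G_iu\|+\|u'\|_{H^{-1}}+\|G_ju'\|\lesssim h^{-\gamma/3}.
\end{equation}

\emph{Step 2: averaging.} For $T\ge1$ write $[a]_{i,T}=T^{-1}\int_0^Ta\circ\check\varphi^{(i)}_t\,dt$. Then
\[
a^2=[a^2]_{i,T}-\check X_i\int_0^T(1-t/T)\,a^2\circ\check\varphi_t^{(i)}\,dt .
\]
By the explicit formula for $\check\varphi^{(i)}_t$, its derivatives grow polynomially in $t$. Apply (P2) to $\sup[a^2]_{i,T}-[a^2]_{i,T}$, and apply (P3) and \eqref{comm} to the last term. Together with (P1) and \eqref{almost}, this gives, for some $N'$,
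\begin{equation}\label{average}
\|\Op(a)u\|^2+\|\Op(a)^*u\|^2\lesssim\sup_\Sigma\,[a^2]_{i,T}+h^{-\gamma/3}T^{N'}\|a\|_{C^N}^2 .
\end{equation}
The same holds for $u'$, with $j$ in place of $i$.

\emph{Step 3: separation.} Let $\vartheta=c\delta^L$ be a lower bound for $|f_i|,|f_i'|,|f_i''|$ on $\{d_i\ge\delta/2\}$. Put $\eta=\vartheta^3$ and $T=\vartheta^{-5}$. Choose smooth cutoffs $\psi(y_i)$ and $\chi(y,k)$ with values in $[0,1]$ such that
\[
\psi=\begin{cases}1,&d_i\ge\delta,\\0,&d_i\le\delta/2,\end{cases}\qquad
\chi=\begin{cases}1,&|\sigma_j|\le\eta,\\0,&|\sigma_j|\ge2\eta.\end{cases}
\]
Their $C^N$ norms can be bounded by a fixed power of $1/\delta$. By \eqref{sojourn}, $[(1-\chi)^2]_{j,T}\le2/(\eta T)=2\vartheta^2$. We claim that
\begin{equation}\label{claim}
[(\psi\chi)^2]_{i,T}\lesssim\eta^{\gamma/2}+(\eta\vartheta T)^{-1}=\eta^{\gamma/2}+\vartheta .
\end{equation}

Consider a trajectory of $\check\varphi^{(i)}$ on which $\psi\ne0$. The coordinate $y_j$ rotates at a constant speed between $\vartheta$ and $O(1)$. Divide $[0,T]$ into full turns of $y_j$ and a remainder. The unit covector $k(t)$ is constant or moves monotonically along half a great circle. So it travels farther than $\eta$ during at most $\pi/\eta$ turns. These turns and the remainder account for the second term in \eqref{claim}.

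Consider any other turn, with initial covector $k^0$. Within distance $2\eta^{1/2}$ of $\pm e_j$, the speed of $k(t)$ is $|\sigma_i|(1-k_i^2)^{1/2}\ge\vartheta/4$, because $|\sigma_i(y,e_j)|\ge\vartheta\gg\eta^{1/2}$. The turn lasts a time $\gtrsim1$, and $\vartheta\gg\eta$. Hence $k^0$ is at distance at least $\eta^{1/2}$ from $\pm e_j$, that is, $|(k^0_{j+1},k^0_{j+2})|\gtrsim\eta^{1/2}$. During this turn, $\chi\ne0$ requires
\[
|k^0_{j+1}f_j'(y_j)+k^0_{j+2}f_j''(y_j)|\lesssim\eta .
\]
By \eqref{sublevel} this occurs for a fraction $\lesssim\eta^{\gamma/2}$ of the turn. This proves \eqref{claim}.

Since $u=\psi u$ and $u'$ has mean zero,
\[
\ip{u}{u'}=\ip{\Op(\psi\chi)^*u}{u'}+\ip{u}{\Op(1-\chi)u'} .
\]
Apply \eqref{average} to both terms. Its error term is $h^{-\gamma/3}$ times a fixed power of $h^b$, so a small $b$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}

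It remains to treat trajectories that stay near the exceptional planes.

\begin{lem}\label{three}
Assume (N). Then $\|R_1D_1D_2R_2D_3R_3\|\lesssim h^{-c}$.
\end{lem}

\begin{proof}
Let $y^0$ be uniform on $\T^3$ and independent of $\ut$, and let $y^l=\varphi^{(l)}_{\tau_l}(y^{l-1})$ for $l=1,2,3$. The $l$-th coordinate is constant during step $l$. Call it $z_l$, and put $d=\max_ld_l(z)$. Then
\begin{equation}\label{path}
|\ip{R_1D_1D_2R_2D_3R_3u}{v}|\le\E\big[\,\|v(y^0)\|_\cK\,\|u(y^3)\|_\cK\,\mathbf 1_{d\le\delta}\big].
\end{equation}
Let $\varepsilon=\delta^{1/4}$, and let $w_{lj}$ be the $j$-th component of $X_l(z)$. Let $\mathcal B^+$ be the event that, for some $j\ne l$,
\begin{equation}\label{bad}
d_j(y^l)<\varepsilon\mu_{lj},\qquad \mu_{lj}=\max\big\{d_j(y^{l-1}),\ \min\{1,h|w_{lj}|\}\big\}.
\end{equation}
Define $\mathcal B^-$ in the same way, with $y^l$ and $y^{l-1}$ exchanged.

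Condition on $y^0,\dots,y^{l-1}$. If $w_{lj}=0$, then \eqref{bad} is impossible. Otherwise $y_j^l$ has a wrapped exponential law. Its density at distance $t$ from $y_j^{l-1}$ is at most $(2\pi)^{-1}+\min\{(h|w_{lj}|)^{-1},t^{-1}\}$. This is $\lesssim1/\mu_{lj}$ on the set \eqref{bad}, whose length is $\lesssim\varepsilon\mu_{lj}$. Hence $\mathbb P(\mathcal B^+\mid y^0)\lesssim\varepsilon$. The point $y^3$ is also uniform and independent of $\ut$, so running the steps backwards gives $\mathbb P(\mathcal B^-\mid y^3)\lesssim\varepsilon$. By Cauchy--Schwarz, the two events contribute $\lesssim\varepsilon^{1/2}\|u\|\|v\|$ to \eqref{path}.

Outside these events, each $d_j$ changes in at most two steps, each time by a factor between $\varepsilon$ and $1/\varepsilon$. Thus $d_j(y^l)\le\varepsilon^{-2}d$ for all $j,l$, and $\min\{1,h|w_{lj}|\}\le\varepsilon^{-3}d$. If $d\le\delta$, the right side is less than one, and therefore
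\[
\sum_l|X_l(z)|\lesssim h^{-1}\varepsilon^{-3}d .
\]
On the other hand, $\sum_l|X_l(z)|\gtrsim\max_ld_l(z)$ on all of $\T^3$. Near $Z\subset S_1\times S_2\times S_3$ this follows from (N), and elsewhere from compactness. Since $h^{-1}\varepsilon^{-3}\to0$, for large $h$ we must have $d=0$. That event has probability zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{gap}}]
Suppose first that the profiles are analytic. We have $\|[\Pi_0,D_i]\|\lesssim\delta^{1/2}$. Apply Lemma \ref{two} with $(i,j)=(1,2)$, $(2,3)$ and $(3,2)$ in turn, and then Lemma \ref{three}. This gives
\[
\Pi_0R_1R_2R_3=\Pi_0R_1D_1D_2R_2D_3R_3+O(h^{-c})=O(h^{-c}).
\]
Use this bound for large $h$ in the analytic case, and Proposition \ref{smallh} in all other cases. We obtain $\|\cP\|_{\cH_0}\le e^{-cr(h)}$ for all $h$ and all $(\cK,V_i)$.

The space $L^2_0((\T^3)^n)$ is the orthogonal sum, over $1\le l\le n$, of the invariant subspaces of functions that do not depend on the first $l-1$ points and have mean zero in the $l$-th. Each summand is a space $\cH_0$ on which $P^{(n)}$ acts as $\cP$.
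\end{proof}

\section{Quenched correlation decay}\label{s5}

\subsection{Proof of Theorem \ref{main}}

For $k,l\ne0$ let $\operatorname{Cor}_m(k,l)=\int e^{\ii k\cdot y}e^{\ii l\cdot\Phi^m_{\ut}(y)}dy$. Truncating both observables at frequency $K\ge1$ gives
\begin{equation}\label{truncate}
M_m\le\Big(\sum_{0<|k|,|l|\le K}|\operatorname{Cor}_m(k,l)|^2\Big)^{1/2}+2K^{-s}.
\end{equation}
For even $n$, let $v$ be the tensor product of $n/2$ copies of $e^{\ii l\cdot y}$ and $n/2$ copies of its conjugate. By Fubini's theorem and independence,
\begin{equation}\label{moments}
\E|\operatorname{Cor}_m(k,l)|^n\le\|(P^{(n)})^mv\|.
\end{equation}

\begin{proof}[\textbf{Proof of (a)}]
Theorem \ref{gap} with $n=2$ gives $\E M_m^2\lesssim K^6e^{-cr(h)m}+K^{-2s}$. Taking $K=e^{cr(h)m/12}$, we get
\begin{equation}\label{meansquare}
\E M_m^2\lesssim e^{-c'r(h)m}.
\end{equation}
We may assume $q\ge2$. Put $c_1=c'/(2q)$ and $\xi=\sup_me^{c_1r(h)m}M_m\ge1$. Since $M_m\le1$,
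\[
\E\xi^q\lesssim\sum_me^{-c'r(h)m/2}\lesssim1+h^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of (b) and of the lower bound in (c)}]
The order of the shears plays no role here. After a translation and a cyclic relabeling, we may assume that $0\in Z$ and $f_1''(0)=0$. For $\varepsilon\in(0,1)$ put
\[
|y|_\varepsilon=\max\{|y_1|,\ |y_2|/\varepsilon,\ |y_3|/\varepsilon^2\}.
\]
Choose $\rho_\varepsilon\in(0,\varepsilon]$ such that $|f_1'(t)|\le\varepsilon^3|t|$ for $|t|\le\rho_\varepsilon$. We also have $|f_i(t)|\lesssim t^2$ and $|f_i'(t)|\lesssim|t|$ for all $i$. Checking the six components gives
\[
|X_i(y)|_\varepsilon\le K_0\varepsilon|y|_\varepsilon\qquad\text{for }|y|_\varepsilon\le\rho_\varepsilon,
\]
with $K_0$ independent of $\varepsilon$. Let $t_m=\tau_1+\dots+\tau_{3m}$. By Gr\"onwall's inequality, $\Phi^m_{\ut}$ maps the ball about $0$ of radius $\varrho=\varepsilon^2\rho_\varepsilon e^{-K_0\varepsilon t_m}$ into $[-1,1]^3$.

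Fix a smooth mean-zero $g_2$ equal to $1$ on this cube. Let $1+g_1$ be a rescaled smooth probability density supported in the ball. The correlation of $g_1$ and $g_2$ is $1$, and $\|g_1\|_{H^s}\lesssim\varrho^{-s-3/2}$. Hence $M_m\gtrsim\varrho^{s+3/2}$. Almost surely $t_m/m\to3h$, and $\varepsilon$ is arbitrary, so (b) follows. For analytic profiles take $\rho_\varepsilon=c\varepsilon^3$ and $\varepsilon=1/m$. This gives the lower bound in (c) for any $\beta_1>5(s+3/2)$.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound in (c)}]
Fix $h$ and an even $n$. Implied constants may now depend on both. Let $u$ be a function on $(\T^3)^n$ with $|u|\le1$ and with mean zero in each of the $n$ points separately. These properties hold for $v$ and are preserved by $P^{(n)}$.

For an auxiliary mean time $\ell\ge1$, put $R_i^\ell=(1-\ell G_i)^{-1}$, where $G_i$ generates the $n$-point flow. Lemma \ref{two} applies with $\ell$ in place of $h$, and with any one of the $n$ points as the distinguished one. The set on which all $n$ points have $d_1\le\ell^{-b}$ has measure $\lesssim\ell^{-bn}$, and $|R_1^\ell R_2^\ell u|\le1$. Therefore
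\[
\|R_1^\ell R_2^\ell u\|\lesssim\ell^{-c}\|u\|+\ell^{-bn/2}.
\]
With $u_i$ as in \eqref{energy}, we also have
\[
\|(1-R_i^\ell)u\|\le2\|u-u_i\|+\ell\|G_iu_i\|\lesssim\ell\,\big(\|u\|^2-\|P^{(n)}u\|^2\big)^{1/2}.
\]
For large $\ell$, the two estimates combine into
\[
\|u\|^2\lesssim\ell^2\big(\|u\|^2-\|P^{(n)}u\|^2\big)+\ell^{-bn}.
\]
Iterating with $\ell$ fixed gives $\|(P^{(n)})^mv\|^2\lesssim e^{-c''m/\ell^2}+\ell^{-bn}$, with $c''=c''(h,n)>0$. Take $\ell=m^{1/4}$. By \eqref{moments}, $\|\operatorname{Cor}_m(k,l)\|_{L^n(\mathbb P)}\lesssim m^{-b/8}$, uniformly in $k$ and $l$. Now \eqref{truncate} with $K=m^{b/48}$ yields $\|M_m\|_{L^n(\mathbb P)}\lesssim m^{-2\beta_2}$, where $2\beta_2=b\min\{3,s\}/48$ does not depend on $n$ or $h$. Choose $n>1/\beta_2$, and apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection{Proofs of Corollaries \ref{lyap} and \ref{scalar}}

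\begin{proof}[\textbf{Proof of Corollary \ref{lyap}}]
Theorem \ref{gap} with $n=1$ shows that volume is ergodic. Each shear satisfies $\|D\varphi^{(i)}_t\|\le1+K_0t$ for a constant $K_0$. So $\lambda_1$ exists and is almost everywhere constant, by the subadditive ergodic theorem.

Apply Theorem \ref{gap} with $n=2$ to the indicators of $\{\operatorname{dist}(y,y')\le\varepsilon\}$ and $\{\operatorname{dist}(y,y')\le K\varepsilon\}$, minus their means. Given that $\operatorname{dist}(y,y')\le\varepsilon$, the images of $y$ and $y'$ under $\Phi^m_{\ut}$ lie within $K\varepsilon$ of each other with probability at most $K^{3/2}e^{-cr(h)m}+O((K\varepsilon)^3)$. Letting $\varepsilon\to0$ and using Fatou's lemma, we get
\[
(\mathbb P\otimes\Leb)\{\|D_y\Phi^m_{\ut}\|<K\}\le K^{3/2}e^{-cr(h)m}.
\]
The choice $K=e^{cr(h)m/3}$ gives $\lambda_1\ge cr(h)/3$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{scalar}}]
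We may assume $s\le1$. Let $\Psi^t$ be the flow of $dy=u_{\ut}\,dt+\sqrt{2\kappa}\,dW$, where $W$ is an independent Brownian motion. Then $\int\theta(t)g=\E_W\int\theta(0)\,g\circ\Psi^t$.

Given $W$, the map $\Psi^3$ is one step of the random splitting with profiles
\[
\tilde f_i=\int_{i-1}^if_i(\,\cdot+\sqrt{2\kappa}\,W_i(t))\,dt,
\]
followed by a translation. These profiles lie in the neighborhood of Proposition \ref{smallh} with probability bounded below, uniformly in $\kappa\in[0,1]$. For all other $W$, the two-point operator is still a contraction of $\cH_0$. Its average over $W$ therefore has norm at most $1-c\min\{h^2,1\}$. The proof of \eqref{meansquare} now gives $\E\tilde M_m\lesssim e^{-c\min\{h^2,1\}m}$, where $\tilde M_m$ is defined from $\Psi^{3m}$.

For $3m\le t\le3m+3$, the map $\Psi^t\circ(\Psi^{3m})^{-1}$ preserves volume and has Lipschitz constant at most $L_m=\prod_{i=1}^3(1+K_0\tau_{3m+i})$. By interpolation, composition with it has norm at most $L_m$ on $H^s$. Hence
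\[
\|\theta(t)\|_{H^{-s}}\le L_m\,(\E_W\tilde M_m)\,\|\theta(0)\|_{H^s}.
\]
The two random factors are independent. Summing over $m$ against a smaller exponential weight defines $\xi_{h,\kappa}$ and bounds its mean.
\end{proof}

\section{Optimality of the rate for the ABC flow}\label{s6}

In this section $X$ is an ABC field with $ABC\ne0$, and $P=P^{(1)}$ acts on $L^2_0$.

\subsection{The averaged operator}

The fields $X_i$ and their first brackets span $\R^3$ at every point. To check this, rescale the amplitudes to one and write $s_i=\sin y_i$ and $c_i=\cos y_i$. If $k$ annihilates $X_i$, then $(k_{i+1},k_{i+2})=\sigma_i(c_i,-s_i)$. If it also annihilates $X_{i+1}$ and $[X_i,X_{i+1}]$, then
\[
s_i\sigma_i+c_{i+1}\sigma_{i+1}=0,\qquad s_i\sigma_{i+1}-c_{i+1}\sigma_i=0 .
\]
For some $i$ we have $(s_i,c_{i+1})\neq0$. Then $\sigma_i=\sigma_{i+1}=0$, and so $k=0$. The subelliptic estimate for step two \cite{RS} therefore gives
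\begin{equation}\label{subell}
\|g\|_{H^{1/2}}\lesssim\sum_i\|X_ig\|\qquad(g\in L^2_0).
\end{equation}
We have absorbed the term $\|g\|$ by Proposition \ref{smallh} at $h=1$, which gives $\|g\|\lesssim\|g-Pg\|\le\sum_i\|X_ig\|$.

Define
\[
\cV=\{g\in L^2_0:\ X_1g,X_2g,X_3g\in L^2,\ Xg=0\},\qquad \mathfrak a(g,w)=\sum_{1\le i\le j\le3}\ip{X_jg}{X_iw},
\]
with $\|g\|_\cV^2=\sum_i\|X_ig\|^2$. For $g\in\cV$ and $\zeta=\ip{X_1g}{X_2g}$, we have $\mathfrak a(g,g)=\|X_1g+X_2g\|^2-\zeta$. Thus
\begin{equation}\label{sector}
\operatorname{Re}\mathfrak a(g,g)=\tfrac12\|g\|_\cV^2\ge2|\zeta|+\operatorname{Re}\zeta\ge\sqrt3\,|\operatorname{Im}\mathfrak a(g,g)| .
\end{equation}
The Lax--Milgram lemma defines $Q:L^2_0\to\cV$ by $\mathfrak a(QF,w)=\ip{F}{w}$ for all $w\in\cV$. By \eqref{subell}, $Q$ is compact on $L^2_0$. It need not be self-adjoint, so the existence of an eigenvalue requires proof.

\begin{lem}\label{eigen}
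If $\cV\ne0$, then $Q$ has a nonzero eigenvalue.
\end{lem}

\begin{proof}
We use the Keldysh--Lidskii theorem \cite[Chapter V, Theorem 6.1]{GK}. It states that a compact operator has a complete system of root vectors if, for some $p\ge1$, its numerical range lies in a sector of opening $\pi/p$ with vertex $0$ and its singular values are $o(n^{-1/p})$. On the $L^2$ closure of $\cV$, the operator $Q$ is injective. By \eqref{sector}, its numerical range lies in $|\arg z|\le\pi/6$. So it suffices to show that its singular values are $o(n^{-1/3})$.

Let $D=\det(X_1,X_2,X_3)$. This is a nonzero trigonometric polynomial, so $\Leb\{|D|\le\eta\}\lesssim\eta^c$. By Cramer's rule, $|D||\nabla g|\lesssim\sum_i|X_ig|$. Partition $\T^3$ into cubes of side comparable to $\varepsilon^{3/4}$, and subdivide those that meet $\{|D|\le\varepsilon^{1/4}\}$ into cubes of side comparable to $\varepsilon$. The total number of cubes is $\lesssim\varepsilon^{-p}$ for some $p<3$.

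Replace $g\in\cV$ by its mean on each cube. The $L^2$ error is $\lesssim\varepsilon^{1/2}\|g\|_\cV$. On the large cubes this follows from the Poincar\'e inequality, and on the small ones from the fractional Poincar\'e inequality and \eqref{subell}. So the inclusion $J:\cV\to L^2_0$ has singular values $O(n^{-1/(2p)})$. Since $Q=JTJ^*$ with $T$ bounded on $\cV$, the singular values of $Q$ are $O(n^{-1/p})$.
\end{proof}

The next two lemmas identify $Q$ as the limit of $h^2(1-P)^{-1}$.

\begin{lem}\label{compact}
Let $h_n\to0$, and let $(g^n)$ be bounded in $L^2$ with $\|U_i(t)g^n-g^n\|\lesssim|t|+h_n$ for all $i$ and $t$. Then $(g^n)$ is precompact in $L^2$.
\end{lem}

\begin{proof}
By Chow's theorem, the flows can move any point into $\{D\neq0\}$. By compactness there is $m$ such that, for every $y$, the analytic map $\R^{3m}\ni t\mapsto\Phi^m_t(y)$ is a submersion somewhere. It is then a submersion for almost every $t$.

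Let $T_\varepsilon g$ be the average of $g\circ\Phi^m_t$ over $t\in[0,\varepsilon]^{3m}$. Insert a continuous cutoff that restricts to the pairs $(y,t)$ at which the Jacobian of this map is at least $\eta$. The resulting operator has a bounded kernel, so it is compact. The remainder has norm at most one on $L^1$. By Dini's theorem, its norm on $L^\infty$ tends to zero as $\eta\to0$. Hence $T_\varepsilon$ is compact on $L^2$. The lemma follows, because $\|T_\varepsilon g^n-g^n\|\lesssim\varepsilon+h_n$.
\end{proof}

\begin{lem}\label{limit}
Let $h_n\to0$, $\lambda_n\to\lambda$ and $F_n\to F$ in $L^2_0$. Suppose that $(g^n)$ is bounded in $L^2_0$ and
\[
(1-h_n^2\lambda_n-P)g^n=h_n^2F_n,
\]
where $P$ is taken at $h=h_n$. Then a subsequence converges in $L^2$ to a solution of $g=Q(\lambda g+F)$.
\end{lem}

\begin{proof}
Define $g_i^n$ from $g^n$ as in \eqref{energy}. Since $Pg^n-g^n=O(h_n^2)$, that identity shows that $X_ig_i^n$ is bounded and that $g_i^n-g^n=O(h_n)$. It also gives
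\[
\sum_iX_ig_i^n=-h_n(\lambda_ng^n+F_n).
\]
Lemma \ref{compact} applies. Along a subsequence, $g^n\to g$ strongly and $X_ig_i^n\to X_ig$ weakly, and $g\in\cV$. For $w\in\cV$, integrate by parts and use $\sum_iX_iw=0$:
\[
\ip{\lambda_ng^n+F_n}{w}=\frac1{h_n}\sum_i\ip{g_i^n-g^n}{X_iw}=\sum_{i\le j}\ip{X_jg_j^n}{X_iw}.
\]
In the limit, $\ip{\lambda g+F}{w}=\mathfrak a(g,w)$.
\end{proof}

\subsection{Lipschitz first integrals}

\begin{lem}\label{integral}
For almost every $(A,B,C)$, the ABC field has a non-constant Lipschitz first integral.
\end{lem}

\begin{proof}
Translations by $\pi$ change the signs of $A,B,C$ separately, and cyclic permutations of the coordinates permute them cyclically. After rescaling time, it suffices to consider the connected parameter set
\[
\Omega=\{A,B>0,\ A+B=1,\ 0\le C\le\mu:=\min\{A,B\}\}.
\]
We include $C=0$ for comparison. Write $x=(\pi/2+p_1,z,p_2)$ and $H=B\cos p_1+A\cos p_2$. Where $H>0$ we can use $z$ as time, and the flow becomes
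\begin{equation}\label{ode}
p_1'=F_1:=\frac{C\cos z+A\sin p_2}{H},\qquad p_2'=F_2:=\frac{C\sin z-B\sin p_1}{H}.
\end{equation}

\emph{Step 1: a periodic orbit.} Put $H_0=1-\mu/5\ge9/10$ and $\varrho=C/H_0\le5/9$. For $0\le z\le\pi/2$ let
\[
I_z=[0,\varrho\sin z]\times[-\varrho\cos z,0].
\]
On $I_z$ we have $H\ge1-(1-\mu)\varrho^2/2\ge H_0$. Also $A\varrho\le C$ and $B\varrho\le C$. Therefore
\[
0\le F_1\le\varrho\cos z,\qquad0\le F_2\le\varrho\sin z\qquad\text{on }I_z .
\]
So the map $p\mapsto(\int_0^zF_1,\,-\int_z^{\pi/2}F_2)$ preserves the convex set of continuous curves with $p(z)\in I_z$. Schauder's theorem gives a solution of \eqref{ode} in this set, with $p_1(0)=p_2(\pi/2)=0$. The reflections $(z,p_1,p_2)\mapsto(-z,-p_1,p_2)$ and $(z,p_1,p_2)\mapsto(\pi-z,p_1,-p_2)$ preserve \eqref{ode}. They extend the solution to one with $p(z+\pi)=-p(z)$.

\emph{Step 2: ellipticity.} At a point of $I_z$, the linearized equation $v'=D_pF\,v$ satisfies
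\[
v_2v_1'-v_1v_2'=H^{-1}\big(Ba_1v_1^2+a_0v_1v_2+Aa_2v_2^2\big),
\]
where
\[
a_1=\cos p_1-F_2\sin p_1,\quad a_2=\cos p_2+F_1\sin p_2,\quad a_0=BF_1\sin p_1-AF_2\sin p_2 .
\]
The bounds above give $\frac12\le1-\frac32\varrho^2\le a_1,a_2\le1$ and $0\le a_0\le\varrho^2/2\le\mu/3$. The eigenvalues of the quadratic form in parentheses thus lie in $[\mu/3,\,1-5\mu/6]\subset(0,H_0)$. Hence every nonzero $v$ turns clockwise with angular speed strictly between $0$ and $1$. By reflection, this holds along the whole orbit.

In particular, $v$ cannot pass from the vertical axis to the horizontal axis in time $\pi/2$. Since $I_z$ is convex, the same applies to the difference of two solutions from Step 1. So that solution is unique, and by compactness it depends continuously on the parameters. Moreover, the shooting map $p_2(0)\mapsto p_2(\pi/2)$ has nonzero derivative there. By the implicit function theorem, the solution is analytic in the parameters on $\Omega$, including at $C=0$.

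Let $\mathcal T$ be the flow of \eqref{ode} from $z=0$ to $z=\pi$, followed by $p\mapsto-p$. It preserves the area form $H\,dp_1\wedge dp_2$ and fixes $p(0)$, and $\mathcal T^2$ is the return map to $\{z=0\}$. In time $\pi$ every direction turns through an angle in $(0,\pi)$, so $D\mathcal T(p(0))$ has no real eigenvector. Its eigenvalues are therefore $-e^{\pm\ii\omega}$, with $\omega\in(0,\pi)$ analytic on $\Omega$.

\emph{Step 3: twist.} For $C=0$ the fixed point is the origin. In the original time, $p$ follows the Hamiltonian flow of
\[
E=1-H=\tfrac12(Bp_1^2+Ap_2^2)-\tfrac1{24}(Bp_1^4+Ap_2^4)+\cdots .
\]
Averaging the quartic term gives the frequency $\sqrt{AB}\,(1-E/(8AB)+O(E^2))$. The coordinate $z$ advances by $\pi$ in time $\pi/(1-E)$. In this time the level curve of $E$ turns through the angle
\[
\pi\sqrt{AB}\,\Big(1+\Big(1-\frac1{8AB}\Big)E+O(E^2)\Big).
\]
So $\omega$ is not constant on $\Omega$, and the first Birkhoff coefficient of $\mathcal T$ does not vanish identically. Locally in $\Omega$, this coefficient is a quotient of analytic functions whose denominator vanishes only at resonances. Since $\Omega$ is connected, for almost every parameter the eigenvalues are not roots of unity and the coefficient is nonzero.

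\emph{Step 4: the first integral.} At such a fixed point of an analytic area-preserving map, the KAM theorem in its Whitney-smooth form \cite{La,Po} gives the following. Arbitrarily near the point, and surrounding it, there is a smoothly embedded annulus $\mathbb S^1\times[0,1]$. There is also a closed set $\mathcal C\subset[0,1]$ of positive measure such that each circle $\mathbb S^1\times\{t\}$ with $t\in\mathcal C$ is invariant.

Consider the function $\Leb(\mathcal C\cap[0,t])$ on the annulus, extended by constants inside and outside. It is Lipschitz and non-constant. It is invariant, because each of these circles bounds an invariant disc. Transport it along the flow through the solid torus swept out by the largest such disc, and extend it by a constant to the rest of $\T^3$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
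Here $Z=\emptyset$, so the lower bound follows from Theorem \ref{main}(a).

Let $g=e^{\ii y_1}\circ\Phi^m_{\ut}$. Since $\|g\|=1$, interpolation gives
\[
M_m\ge\|g\|_{H^{-s}}\ge\|g\|_{H^1}^{-s}\ge\prod_{j\le3m}(1+K_0\tau_j)^{-s}.
\]
The law of large numbers and Jensen's inequality yield $\alpha_{q,s}(h)\le3s\log(1+K_0h)$. This proves the upper bound for $h$ bounded away from zero.

It remains to treat small $h$ when $X$ has a non-constant Lipschitz first integral, which by Lemma \ref{integral} is almost always the case. Then $\cV\ne0$, and Lemma \ref{eigen} gives $g_0\ne0$ and $\lambda_0\in\mathbb C$ with $g_0=\lambda_0Qg_0$. The set of $\lambda$ for which $1-\lambda Q$ is not invertible is discrete, and by \eqref{sector} it does not contain $-1$. Let $\Gamma$ be the union of a small circle $\Gamma_0$ about $\lambda_0$ and an arc from $-1$ to $\Gamma_0$, both avoiding this set. Write $z=1-h^2\lambda$.

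For small $h$ we have $\|(z-P)g\|\gtrsim h^2\|g\|$ for all $\lambda\in\Gamma$ and $g\in L^2_0$. Otherwise Lemma \ref{limit}, with $F=0$, would produce a unit vector with $g=\lambda Qg$ for some $\lambda\in\Gamma$. At $\lambda=-1$ we have $z>1$, so $z-P$ is invertible. By the method of continuity it is invertible on all of $\Gamma$. Lemma \ref{limit} now shows that
\[
h^2(z-P)^{-1}F\to(1-\lambda Q)^{-1}QF\qquad(h\to0),
\]
boundedly on $\Gamma$. For $F=g_0$ the limit is $g_0/(\lambda_0-\lambda)$. Hence, for a fixed smooth mean-zero $F$ close to $g_0$ and all small $h$,
\begin{equation}\label{residue}
\oint_{\Gamma_0}\ip{(z-P)^{-1}F}{F}\,d\lambda\ne0 .
\end{equation}

Since $\alpha_{q,s}$ is non-increasing in $q$, we may assume $q\le1$. Let $0<\alpha<\alpha_{q,s}(h)$. As $M_m\le1$,
\[
|\ip{P^mF}{F}|\le\|F\|_{H^s}^2\,\E M_m^q=O(e^{-q\alpha m})\qquad(m\to\infty).
\]
So $\sum_mz^{-m-1}\ip{P^mF}{F}$ is holomorphic for $|z|>e^{-q\alpha}$, and it equals $\ip{(z-P)^{-1}F}{F}$ for $|z|>1$. Fix $K>\max_\Gamma|\lambda|$. If $e^{-q\alpha}<1-Kh^2$, the series is holomorphic in the disc $|\lambda|<K$. By analytic continuation along $\Gamma$, it then agrees with the integrand of \eqref{residue} on $\Gamma_0$. This contradicts Cauchy's theorem. Therefore $q\,\alpha_{q,s}(h)\le-\log(1-Kh^2)\lesssim h^2$ for all small $h$.
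\end{proof}

\end{document}
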